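\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\kb}{\bar\kappa}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}

\begin{document}

\title[Confluent Cherednik and Zhedanov algebras]{Confluent Cherednik algebras and Zhedanov algebras in arbitrary rank}
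\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define confluent Cherednik algebras of type $\check C_nC_n$ for every $n$, in one flat family that contains all Painlev\'e types. We also define a Zhedanov algebra of rank $n$ by adjoining three generators, with explicit relations, to the Hecke algebra of the symmetric group. We prove that it is isomorphic to the partly spherical sub-algebra of the Cherednik algebra, so that the spherical sub-algebra is its corner cut out by the symmetriser. This holds over any field and for all parameters, roots of unity included, outside an explicit locus where it fails and which no Painlev\'e type meets.

For $n=1$ this removes the restrictions on the parameters from Mazzocco's isomorphism theorem. We show that the Painlev\'e I case of that theorem, which was left conjectural, is false as stated, and we prove a corrected version.
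\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Askey--Wilson polynomials and the sixth Painlev\'e equation are governed by the same algebra. The two operators of the Askey--Wilson bispectral problem generate a representation of the Zhedanov algebra \cite{Zhe}. For $q$ not a root of unity, Koornwinder \cite{K1,K2} proved that a central quotient of this algebra is the spherical sub-algebra of the Cherednik algebra of type $\check C_1C_1$. For $q=1$ the spherical sub-algebra is the ring of functions on a cubic surface \cite{O}, which is the monodromy manifold of PVI.

Mazzocco \cite{M} attached a confluent Cherednik algebra $\cH_d$ and a confluent Zhedanov algebra $\cZ_d$ to each of the other Painlev\'e types $d$. Her main result \cite[Theorem 6.2]{M} is an isomorphism
\begin{equation}\label{eq:M}
\cZ_d/\langle\cC=\cC_0\rangle\;\cong\; e\cH_de ,
\end{equation}
where $\cC$ is the Casimir element and $e$ the symmetriser.\footnote{All references to \cite{M} are to its arXiv version.} It assumes that $q$ is not a root of unity and that $e$ exists, and the case $d=I$ is left conjectural. The dualities of these algebras were studied in \cite{KM}, and the quantum cubics as abstract algebras in \cite{CMR}. In the non-confluent case, Terwilliger \cite{Ter} obtained a universal version of Koornwinder's theorem for all $q\ne\pm1$.

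All these results concern rank one. In rank $n$, Chalykh and Ryan \cite{CR} identified the non-confluent spherical sub-algebra with the ring of functions on a character variety, for $q=1$ and generic parameters, as conjectured in \cite{EGO}. We know of no analogue of \eqref{eq:M} for $n\ge2$, even in the non-confluent case. In this paper we prove one for all ranks and all Painlev\'e types, and we determine exactly for which parameters it holds.

We start from Sahi's presentation \cite{Sa}, written so that the generators $T_0$, $T_n$ and $X_i$ need not be invertible.

\begin{df}\label{df:H}
Let $\Bbbk$ be a field, $n\ge1$, $q,t\in\Bbbk^\star$ and $\kappa,\kb,\beta,\nu,\epsilon,\sigma,\tau\in\Bbbk$. Put $\theta=t-t^{-1}$ and $\mu=\kappa\kb$. The \emph{confluent Cherednik algebra} $\cH_n$ is generated by $T_0,\dots,T_n$ and pairwise commuting elements $X_1,W_1,\dots,X_n,W_n$. The $T_j$ satisfy the braid relations of type $\widetilde C_n$ (none if $n=1$), and
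\begin{gather}
X_iW_i=\epsilon,\qquad [T_j,X_i]=[T_j,W_i]=0\quad(i\ne j,j+1),\\
T_j^2=\theta T_j+1,\quad T_jX_jT_j=X_{j+1},\quad T_jW_{j+1}T_j=W_j\quad(0<j<n),\\
T_n\bar T_n=\mu,\qquad T_nX_n+W_n\bar T_n=X_nT_n+\bar T_nW_n=\sigma,\label{eq:Tn}\\
T_0\bar T_0=\nu,\qquad qT_0W_1+X_1\bar T_0=qW_1T_0+\bar T_0X_1=\tau,\label{eq:T0}
\end{gather}
where $\bar T_n=\kappa+\kb-T_n$ and $\bar T_0=\beta-T_0$.
\end{df}

For $n=1$, the first seven rows of Table \ref{tab} give the Cherednik algebra of type $\check C_1C_1$ and the algebras of \cite[Definition 1.1]{M}; see Appendix \ref{app}. The last row is our replacement for $\cH_I$.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
type&$\epsilon$&$\kappa$&$\beta$&$\nu$&$\sigma$&$\tau$\\ \hline
$VI$&$1$&$-ab$&$-1-cd/q$&$cd/q$&$-a-b$&$-c-d$\\
$V$&$1$&$-ab$&$-1$&$0$&$-a-b$&$-c$\\
$IV$&$0$&$b^2$&$-1$&$0$&$-b$&$-c$\\
$III$&$1$&$-ab$&$0$&$0$&$-a-b$&$\sqrt q$\\
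$III^{D_7}$&$1$&$0$&$0$&$0$&$-a$&$\sqrt q$\\
$III^{D_8}$&$1$&$0$&$0$&$0$&$0$&$\sqrt q$\\
$II$&$0$&$b^2$&$-1$&$0$&$0$&$\sqrt q$\\
$I'$&$0$&$0$&$0$&$0$&$1$&$1$\\ \hline
\end{tabular}
\vspace{2mm}
\caption{The Painlev\'e types. In every row $\kb=-1$.}\label{tab}
\end{table}

Let $K=\langle T_1,\dots,T_n\rangle$ and $H=\langle T_1,\dots,T_{n-1}\rangle$. These are the Hecke algebras of type $C_n$ and of the symmetric group $\mathfrak S_n$. Let $I$ be the two-sided ideal of $K$ generated by $T_n-\kappa$, so that $K/I=H$. Put $M=\cH_n/\cH_nI$, and let $m\in M$ be the class of $1$.

\begin{df}
The \emph{partly spherical sub-algebra} of $\cH_n$ is
$$
\cS_n=M^I=\{\xi\in M: I\xi=0\}\cong\operatorname{End}_{\cH_n}(M)^{\rm op},\qquad (hm)(h'm)=hh'm .
$$
\end{df}

For generic $\kappa/\kb$ we have $\cS_n=E\cH_nE$ for an idempotent $E\in K$ (Lemma \ref{lm:E}). For $n=1$ and $\kappa\ne\kb$ this is the usual spherical sub-algebra, with $E=(T_1-\kb)/(\kappa-\kb)$. The definition above also makes sense when there is no such idempotent, for instance when $ab=1$. Partly spherical sub-algebras of cyclotomic rational Cherednik algebras play a similar role in \cite{BEF}.

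To define the Zhedanov algebra we need the elements
$$
L=T_1\cdots T_{n-1}T_{n-1}\cdots T_1,\qquad S=T_1\cdots T_{n-1}T_nT_{n-1}\cdots T_1,
$$
and the following constants, whose indices $1,2,3$ are read modulo $3$:
\begin{equation}\label{eq:const}
\begin{gathered}
\gamma=\kappa+q\kb,\qquad \epsilon_1=\mu\nu,\qquad\epsilon_2=\epsilon,\qquad\epsilon_3=q^{-1},\\
\omega_1=\mu\beta\tau+\nu\sigma\gamma,\qquad\omega_2=\sigma\tau+\epsilon\beta\gamma,\qquad\omega_3=\beta\sigma+q^{-1}\tau\gamma,\\
\omega_\infty=q^{-1}(\beta\sigma\tau\gamma+\mu\tau^2+\nu\epsilon\gamma^2)+\mu\epsilon\beta^2+\nu\sigma^2 .
\end{gathered}
\end{equation}

\begin{df}\label{df:Z}
The \emph{Zhedanov algebra of rank $n$}, denoted $\cZ_n$, is generated by $H$ and three elements $v_1,v_2,v_3$ commuting with $T_2,\dots,T_{n-1}$. Put $v_{i+3}=Lv_iL^{-1}$. The remaining relations are, for $i=1,2,3$,
\begin{gather}
qv_{i+1}v_i-v_iL^{-1}v_{i+1}+\epsilon_{i+2}\big(q^2v_{i+2}L-L^{-1}v_{i+2}\big)=\omega_{i+2}(qL-1),\label{Z1}\\
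\begin{split}
&v_{i+1}T_1^{-1}v_i-T_1v_iT_1^{-1}v_{i+1}T_1\\
&\qquad\qquad=\theta\big(q\epsilon_{i+2}v_{i+2}+\epsilon_{i+2}T_1L^{-1}v_{i+2}T_1^{-1}-\omega_{i+2}\big)L,
\end{split}\label{Z2}\\
\big[T_1,\;v_iT_1^{-1}v_i+q\theta\epsilon_{i+1}\epsilon_{i+2}L\big]=0,\label{Z3}
\end{gather}
and the quantum cubic relation
\begin{multline}\label{Z4}
v_4v_3v_2+q\epsilon_1v_4^2L+q\epsilon_2Lv_2^2+q^{-1}\epsilon_3v_3L^{-1}v_3\\
-\omega_1v_4L-\omega_2Lv_2-q^{-1}\omega_3v_3+\omega_\infty L=\epsilon_1\epsilon_2\epsilon_3(qL+1)^2 .
\end{multline}
For $n=1$ we have $L=1$, and \eqref{Z2}, \eqref{Z3} are omitted.
\end{df}

The cubic relation fixes the Casimir, so $\cZ_1$ corresponds to the left-hand side of \eqref{eq:M}. We also write $x,y,z$ for $v_1,v_2,v_3$. We put $x_1=x$, $x_{j+1}=T_j^{-1}x_jT_j^{-1}$ and $x^{\bi}=x_1^{i_1}\cdots x_n^{i_n}$, and likewise for $y$ and $z$. Our main result is the following.

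\begin{theorem}\label{th:main}
For every field, every $n\ge1$ and all values of the parameters, the formulae $\iota(h)=hm$ for $h\in H$ and
$$
\iota(x)=(W_1+X_1L)m,\quad \iota(y)=(ST_0+\kb\bar T_0)m,\quad \iota(z)=(S\bar T_0X_1+q\kb W_1T_0)m
$$
define an injective algebra homomorphism $\iota:\cZ_n\to\cS_n$. The monomials
\begin{equation}\label{eq:mon}
x^{\bi}z^{\bj}y^{\bk}T_w,\qquad \bi,\bk\in\mathbb Z_{\ge0}^n,\quad\bj\in\{0,1\}^n,\quad w\in\mathfrak S_n,
\end{equation}
form a basis of $\cZ_n$. The map $\iota$ is an isomorphism if and only if
$$(\kappa,\kb,\sigma)\neq(0,0,0).$$
In particular, it is an isomorphism in every row of Table \ref{tab}.
\end{theorem}

\begin{cor}\label{co:sph}
Suppose that $K$ contains the symmetriser, that is, an idempotent $e\ne0$ with $T_je=eT_j=te$ for $0<j<n$ and $T_ne=eT_n=\kappa e$. Let $\bar e$ be its image in $H$. Then $e\cH_ne\cong\bar e\cZ_n\bar e$.
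\end{cor}

The next result settles the conjectural case of \eqref{eq:M}. Let $\cH_I$ and $\cZ_I$ be the algebras of \cite[Definitions 1.3 and 1.4]{M}, and let $\cQ_I$ be the quantised PI monodromy manifold of \cite[\S4.7]{M}. Their definitions are recalled in Section \ref{se:one}. Write $\cH_{I'}$ for the algebra $\cH_1$ given by the last row of Table \ref{tab}.

\begin{theorem}\label{th:PI}
Let $\Bbbk=\mathbb C$.
\begin{enumerate}
\item[(a)] The algebra $e\cH_Ie$ contains a free algebra on two generators. Hence it is not a quotient of $\cZ_I$.
\item[(b)] The algebra $\cH_{I'}$ is a quotient of $\cH_I$, and $e\cH_{I'}e\cong\cQ_I$.
\item[(c)] Let $q^2\ne1$. Then $\cQ_I$ is not isomorphic to $\cZ_I/\langle\cC=\cC_0\rangle$ for any $\cC_0$. It is instead isomorphic to $\cZ_{II}/\langle\cC=\cC_0\rangle$ for suitable structure constants and a special value of $\cC_0$.
\end{enumerate}
\end{theorem}

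Part (a) shows that relations are missing from the definition of $\cH_I$. Parts (b) and (c) show that \eqref{eq:M} still fails for $d=I$ once they are added, and they give the correct statement.

This paper is organised as follows. Section \ref{se:back} collects background on Hecke algebras and gives a basis of $\cH_n$. In Section \ref{se:rel} we derive the relations of Definition \ref{df:Z}. In Section \ref{se:iso} we prove Theorem \ref{th:main} and Corollary \ref{co:sph}. In Section \ref{se:one} we specialise to rank one and prove Theorem \ref{th:PI}. The appendix matches Table \ref{tab} with the algebras of \cite{M}.

\section{Notation and background on the Cherednik algebra of type $\check C_nC_n$}\label{se:back}

A product of subspaces always denotes the span of the products. We write
$$
R=\mathbb Z[q^{\pm1},t^{\pm1},\kappa,\kb,\beta,\nu,\epsilon,\sigma,\tau]
$$
for the ring in which all parameters are indeterminates, and $\mathbb F$ for its field of fractions. The definitions in the introduction make sense over $R$.

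\subsection{Hecke algebras}

We use the standard theory of Iwahori--Hecke algebras, for which see \cite[Chapters 2, 4, 8, 9]{GP}. The affine Weyl group $\widetilde{\mathcal W}=\langle s_0,\dots,s_n\rangle$ acts on $\mathbb Z^n$. The element $s_0$ replaces $\lambda_1$ by $-1-\lambda_1$, the element $s_j$ with $0<j<n$ swaps $\lambda_j$ and $\lambda_{j+1}$, and $s_n$ changes the sign of $\lambda_n$. The stabiliser of $0$ is $\mathcal W=\langle s_1,\dots,s_n\rangle$. If $w(0)=\lambda$, then every reduced word for $w$ contains $s_0$ exactly $|\lambda|=\sum|\lambda_i|$ times.

Let $\cA$ be the algebra generated by $T_0,\dots,T_n$ with their braid and quadratic relations. For all parameters it has the basis $T_w$, $w\in\widetilde{\mathcal W}$. Let $\cA_J$ and $\cA_{J'}$ be parabolic sub-algebras. The \emph{Mackey decomposition} says that $\cA$ is the direct sum, over the shortest double coset representatives $d$, of the bimodules
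\begin{equation}\label{eq:mackey}
\cA_JT_d\cA_{J'}\cong\cA_J\otimes_{\cA_{J''}}\cA_{J'} .
\end{equation}
Here $J''$ consists of the $j\in J$ such that $d^{-1}s_jd=s_{\psi(j)}$ with $\psi(j)\in J'$, and $T_j$ acts on the second factor as $T_{\psi(j)}$. The same holds for $K$ and $H$ in place of $\cA$. Since $s_n$ is not conjugate to any other simple reflection, $\psi(j)=n$ if and only if $j=n$.

Put $K'=\langle T_2,\dots,T_n\rangle$ and $H'=\langle T_2,\dots,T_{n-1}\rangle$. Define $S_n=T_n$, $\bar S_n=\bar T_n$, $L_n=1$ and
$$
S_j=T_jS_{j+1}T_j,\qquad \bar S_j=T_j^{-1}\bar S_{j+1}T_j^{-1},\qquad L_j=T_jL_{j+1}T_j .
$$
Thus $S=S_1$ and $L=L_1$, and we write $\bar S=\bar S_1$. The $S_j$ and the $L_j$ are the Jucys--Murphy elements of $K$ and $H$. Each family is commutative, and its symmetric polynomials are central. The elements $S,\bar S$ commute with $K'$, and $L$ commutes with $H'$. Modulo $I$ we have $S_j\equiv\kappa L_j$ and $\bar S_j\equiv\kb L_j^{-1}$. Downward induction from \eqref{eq:Tn} gives
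\begin{equation}\label{eq:SX}
S_j\bar S_j=\bar S_jS_j=\mu,\qquad S_jX_j+W_j\bar S_j=X_jS_j+\bar S_jW_j=\sigma .
\end{equation}

\begin{lm}\label{lm:coset}
For $1\le k<n$, let $H_{(k)}\subset H$ be generated by the $T_j$ with $j\ne k$, and let $d_k=T_k^{-1}\cdots T_1^{-1}$. Then
$$
H=H_{(k)}H'+H_{(k)}d_kH'=H_{(k)}L^{-1}H'+H_{(k)}d_kH' .
$$
\end{lm}

\begin{proof}
The first equality is the Mackey decomposition for the generators $T_j^{-1}$. From $T_j^{-2}=1-\theta T_j^{-1}$ and the braid relations we get
$$
L_k^{-1}=1-\theta\sum_{j=k}^{n-1}T_j^{-1}\cdots T_{k+1}^{-1}T_k^{-1}T_{k+1}^{-1}\cdots T_j^{-1}.
$$
Hence $L^{-1}=T_1^{-1}\cdots T_{k-1}^{-1}L_k^{-1}T_{k-1}^{-1}\cdots T_1^{-1}$ is congruent to a unit of $H_{(k)}$ modulo $H_{(k)}d_kH'$. This gives the second equality.
\end{proof}

The following construction is due to Dipper and James \cite{DJ}. Put
$$
u=\prod_{j=1}^n(S_j-\kb).
$$
This element is central in $K$ and is divisible by $T_n-\kb$, so $Iu=uI=0$.

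\begin{lm}\label{lm:E}
Suppose that $\prod_j(\kappa L_j-\kb)$ has an inverse $h\in H$. Then $E=uh$ is a central idempotent of $K$ with $I=K(1-E)$. Consequently $M\cong\cH_nE$ and $\cS_n\cong E\cH_nE$.
\end{lm}

\begin{proof}
We have $IE=EI=0$ and $1-E\in I$. All the assertions follow from this.
\end{proof}

The hypothesis holds over $\mathbb F$, since $L_j$ is algebraic over $\mathbb Q(t)$. It also holds whenever exactly one of $\kappa,\kb$ is zero.

\subsection{The PBW basis}

Let $\cP$ be the commutative algebra generated by the $X_i,W_i$ with $X_iW_i=\epsilon$. Its basis consists of the monomials not divisible by any $X_iW_i$. Those of degree $d$ are in bijection with the $\lambda\in\mathbb Z^n$ with $|\lambda|=d$.

\begin{lm}\label{lm:PBW}
Over $R$, and hence for all parameters over any field, multiplication $\cP\otimes\cA\to\cH_n$ is bijective.
\end{lm}

\begin{proof}
The relations allow us to move every $T_j$ to the right of every $X_i$ and $W_i$, so the map is onto. Over a finite extension of $\mathbb F$, rescale $T_0$, $T_n$, $X_i$, $W_i$ so that $\mu=\nu=-1$ and $\epsilon=1$. The result is Sahi's algebra with generic parameters, for which the statement is \cite[Corollary 3.4]{Sa}. As $\cP\otimes\cA$ is free over $R$, the map is injective over $R$.
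\end{proof}

For $\lambda\in\mathbb Z^n$, let $w_\lambda$ be the shortest element with $w_\lambda(0)=\lambda$, and put $M_\lambda=T_{w_\lambda}Hm$. Then $M_\lambda$ is free of rank $n!$, and
\begin{equation}\label{eq:Mbasis}
M=\cP\otimes\bigoplus_{\lambda\in\mathbb Z^n}M_\lambda .
\end{equation}
In particular $M$ is free over $R$.

We use two filtrations. In both, $X_i$, $W_i$, $T_0$ have degree $1$ and $H$ has degree $0$. The generator $T_n$ has degree $1$ in the \emph{fine} filtration and degree $0$ in the \emph{coarse} one. The rewriting in the proof of Lemma \ref{lm:PBW} never raises the degree. So each term of either filtration on $\cH_n$ or $M$ is spanned by the basis elements of at most that degree.

\section{Derivation of the Zhedanov relations}\label{se:rel}

In this section we prove the following.

\begin{prop}\label{pr:rel}
The formulae of Theorem \ref{th:main} define a homomorphism $\iota:\cZ_n\to\cS_n$.
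\end{prop}

The proposition amounts to a list of identities in $M$ with coefficients in $R$. Since $M$ is free over $R$, it is enough to check them over $\mathbb F$. We work over $\mathbb F$ throughout this section and identify $\cS_n$ with $E\cH_nE$. An element $h\in H$ occurring in a formula in $E\cH_nE$ stands for $hE$.

\subsection{Product formulae}

Let $E'\in K'$ be the idempotent given by Lemma \ref{lm:E} for $K'$, with $E'=1$ if $n=1$. Then $EE'=E$. Put $F=E'-E$ and $\Delta=\kappa L-\kb$. The element $(S-\kb)E'$ is a multiple of $u$, so it is killed by $1-E$. Hence $SF=\kb F$ and $\bar SF=\kappa F$, that is,
\begin{equation}\label{eq:SE}
SE'=\kb E'+\Delta E,\qquad \bar SE'=\kappa E'-L^{-1}\Delta E .
\end{equation}
For $h\in\cH_n$ commuting with $K'$, define
$$
\rho(h)=(S-\kb)hE=\Delta EhE\in E\cH_nE .
$$
This element commutes with $H'$, and $\rho(1)=\Delta$.

\begin{lm}\label{lm:rho}
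Let $h$ and $h'$ commute with $K'$. Then
\begin{gather}
\begin{aligned}
\rho(Sh)&=\kappa L\rho(h),&\rho(hS)&=\kappa\rho(h)L,\\
\rho(\bar Sh)&=\kb L^{-1}\rho(h),\quad&\rho(h\bar S)&=\kb\rho(h)L^{-1},
\end{aligned}\label{r0}\\
\begin{aligned}
\rho(hSh')&=\kb\rho(hh')+\rho(h)\rho(h'),\\ \rho(h\bar Sh')&=\kappa\rho(hh')-\rho(h)L^{-1}\rho(h').
\end{aligned}\label{r1}
\end{gather}
If $n\ge2$ and $\Delta'=\kappa L_2-\kb$, then $\Delta\Delta'$ commutes with $T_1$, and
\begin{equation}\label{r2}
\begin{aligned}
\Delta\Delta'EhT_1h'E&=\rho(h)T_1^{-1}\rho(h')-\theta\kb\rho(hh'),\\
\Delta\Delta'EhT_1^{-1}h'E&=\rho(h)T_1^{-1}\rho(h')-\theta\kappa L_2\rho(hh').
\end{aligned}
\end{equation}
\end{lm}

\begin{proof}
Formulae \eqref{r0} follow from $SE=\kappa LE$ and $\bar SE=\kb L^{-1}E$. Formulae \eqref{r1} follow from \eqref{eq:SE}, since $h'E=E'h'E$.

The product $\Delta\Delta'$ is symmetric in $L_1,L_2$, so it commutes with $T_1$. Multiply $T_1^{-1}S=S_2T_1$ by $F$ on both sides. This gives $\kb(FT_1F-\theta F)=\kappa L_2FT_1F$, that is, $\Delta'FT_1F=-\theta\kb F$. Since $E$ is central in $K$,
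$$
\Delta'E'T_1E'=\Delta'T_1E-\theta\kb F=(\Delta'T_1+\theta\kb)E-\theta\kb E'=T_1^{-1}\Delta E-\theta\kb E' .
$$
Multiply by $\Delta Eh$ on the left and by $h'E$ on the right. As $\Delta'$ commutes with $h$, we obtain the first line of \eqref{r2}. The second follows from $T_1^{-1}=T_1-\theta$.
\end{proof}

\subsection{Three quadratic elements}

The following elements commute with $K'$. Up to normalisation, they are generators of the kind used in \cite{EGO,CR}:
$$
U_1=\bar SW_1,\qquad U_2=T_0,\qquad U_3=\bar T_0X_1,\qquad U_{i+3}=SU_iS^{-1}.
$$
Each element $A=U_i$ is quadratic: there are scalars $p_A$, $N_A$ such that $\bar A=p_A-A$ satisfies $A\bar A=N_A$. Indeed, by \eqref{eq:SX} and \eqref{eq:T0} we may take $\bar U_1=X_1S$ and $\bar U_3=qW_1T_0$. Put $\Lambda=\mu\nu\epsilon$ and $\lambda_A=\Lambda/N_A$. The values are
$$
\begin{array}{c|ccc}
A&U_1&U_2&U_3\\ \hline
p_A&\sigma&\beta&\tau\\
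N_A&\mu\epsilon&\nu&q\nu\epsilon\\
\lambda_A&\nu&\mu\epsilon&\mu/q
\end{array}
$$
From now on $(A,B,C)=(U_i,U_{i+1},U_{i+2})$. We have $SABC=\Lambda$, directly for $i=1$ and by cyclic permutation for the other $i$. Also $\mu N_AN_BN_C=q\Lambda^2$. Hence $\mu N_B=q\lambda_A\lambda_C$, and
\begin{equation}\label{eq:ABC}
SAB=\lambda_C\bar C,\quad CSA=\lambda_B\bar B,\quad \bar B\bar A\bar S=q\lambda_CC,\quad \bar S\bar C\bar B=q\lambda_AA .
\end{equation}

\begin{lm}\label{lm:braid}
Let $n\ge2$ and $i=1,2,3$. Then $U_{i+1}$ commutes with $T_1U_iT_1^{-1}$, and $U_i$ commutes with $T_1U_iT_1$.
\end{lm}

\begin{proof}
The element $T_1U_1T_1^{-1}=\bar S_2W_2$ commutes with $T_0$ and with $W_1$. The element $T_1^{-1}U_3T_1=(T_1^{-1}\bar T_0T_1^{-1})X_2$ commutes with $T_0$, by the braid relation. Finally $U_4=W_1\bar S$, and $T_1^{-1}U_4T_1=W_2\bar S_2$ commutes with $U_3$. This proves the first claim.

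For $i=2$ the second claim is the braid relation. For $i=1,3$ we write
$$
T_1U_1T_1=\bar S_2\,(T_1^{-1}W_1T_1),\qquad T_1U_3T_1=(T_1\bar T_0T_1^{-1})\,X_2 .
$$
By the previous paragraph, in each product both factors commute with the corresponding $U_i$.
\end{proof}

Define
$$
\ba=(SA+\kb\bar A)E=\rho(A)+\kb p_A ,\qquad\text{so that}\qquad \rho(\bar A)=\kappa p_AL-\ba ,
$$
and define $\bb,\bc$ in the same way. For $A=U_1,U_2,U_3$ the element $\ba$ equals $\mu\iota(x)$, $\iota(y)$, $\iota(z)$ respectively. So these three elements lie in $\cS_n$ and commute with $H'$. By \eqref{r0}, replacing $U_i$ by $U_{i+3}$ replaces $\ba$ by $L\ba L^{-1}$. Put
$$
\omega_C=\mu p_Ap_B+\lambda_Cp_C\gamma ,
$$
and define $\omega_A,\omega_B$ symmetrically. For $U_1,U_2,U_3$ these constants are $\omega_1$, $\mu\omega_2$, $\mu\omega_3$.

Expanding $\bar B\bar A$ gives
\begin{equation}\label{eq:BA}
\rho(BA)=\rho(\bar B\bar A)+p_A\bb+p_B\ba-p_Ap_B(\kappa L+\kb).
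\end{equation}
Together with \eqref{r1}, this yields
\begin{equation}\label{eq:BSA}
\begin{aligned}
\rho(BSA)&=\bb\ba+\kb\rho(\bar B\bar A)-\mu p_Ap_BL,\\
\rho(\bar A\bar S\bar B)&=\kappa\rho(AB)+\mu p_Ap_B-\ba L^{-1}\bb .
\end{aligned}
\end{equation}
These formulae use only that $A$ and $B$ are quadratic. Taking the two elements equal, we get
\begin{equation}\label{eq:ASA}
\rho(ASA)=\ba^2-\kb p_A\ba-\kb N_A\Delta,\qquad
\rho(\bar B\bar S\bar B)=\kappa p_B\bb-\bb L^{-1}\bb-\kappa N_B\Delta .
\end{equation}
Finally, \eqref{eq:ABC} and \eqref{r0} give
\begin{equation}\label{eq:AB}
\kappa\rho(AB)=\lambda_C(\kappa p_C-L^{-1}\bc),\qquad \kb\rho(\bar B\bar A)=q\lambda_C(\bc-\kb p_C)L .
\end{equation}

\subsection{The quantum commutation relations}

By \eqref{eq:ABC} we have $BSA=\lambda_CB\bar CB^{-1}$ and $\bar A\bar S\bar B=q\lambda_CBCB^{-1}$. Therefore
$$qBSA+\bar A\bar S\bar B=q\lambda_Cp_C.$$
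Applying $\rho$ and using \eqref{eq:BSA} and \eqref{eq:AB}, we obtain
\begin{equation}\label{G1}
q\bb\ba-\ba L^{-1}\bb+\lambda_C(q^2\bc L-L^{-1}\bc)=\omega_C(qL-1).
\end{equation}

Let $n\ge2$. Lemma \ref{lm:braid} gives $BT_1A=T_1(AT_1^{-1}B)T_1$. By \eqref{r2},
$$
\rho(B)T_1^{-1}\rho(A)-\theta\kb\rho(BA)=T_1\big(\rho(A)T_1^{-1}\rho(B)-\theta\kappa L_2\rho(AB)\big)T_1 .
$$
Substitute \eqref{eq:BA} and \eqref{eq:AB}. The terms $-\kb p_A\bb T_1-\kb p_BT_1\ba+\kb^2p_Ap_BT_1$ occur on both sides and cancel. What remains is
\begin{multline*}
\bb T_1^{-1}\ba-q\theta\lambda_C(\bc-\kb p_C)L+\theta\mu p_Ap_BL\\
=T_1\ba T_1^{-1}\bb T_1-\theta\lambda_C\big(\kappa p_CL-T_1L_2L^{-1}\bc T_1\big).
\end{multline*}
The element $L_2$ commutes with $L$ and $\bc$, and $L_2T_1=T_1^{-1}L$. Hence
\begin{equation}\label{G2}
\bb T_1^{-1}\ba-T_1\ba T_1^{-1}\bb T_1=\theta\big(q\lambda_C\bc+\lambda_CT_1L^{-1}\bc T_1^{-1}-\omega_C\big)L .
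\end{equation}

By Lemma \ref{lm:braid}, $T_1$ commutes with $AT_1A$. By \eqref{r2} it therefore commutes with
$$\rho(A)T_1^{-1}\rho(A)-\theta\kb\big(p_A\rho(A)-N_A\Delta\big).$$
For any $h$, the element $T_1^{-1}h+hT_1^{-1}+\theta h=T_1^{-1}h+hT_1$ commutes with $T_1$. Taking $h=\rho(A)$, we conclude that
\begin{equation}\label{G3}
\big[T_1,\;\ba T_1^{-1}\ba+\theta\mu N_AL\big]=0 .
\end{equation}
Now insert the values of the constants for $i=1,2,3$ and cancel powers of $\mu$. Then \eqref{G1}, \eqref{G2}, \eqref{G3} become \eqref{Z1}, \eqref{Z2}, \eqref{Z3}.

\subsection{The quantum cubic relation}

By \eqref{r1} we have $\bc\rho(h)=\rho\big((CS+\kb\bar C)h\big)$ and $\rho(h)\ba=\rho\big(h(SA+\kb\bar A)\big)$. Since $\bc\bb\ba=\bc\rho(B)\ba+\kb p_B\rho(C)\ba+\kb^2p_Bp_C\ba$, it follows that
$$
\bc\bb\ba=\rho(\Xi)+\kb^2p_Bp_C\,\ba,\qquad \Xi=\big((CS+\kb\bar C)B+\kb p_BC\big)(SA+\kb\bar A).
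$$
From \eqref{eq:ABC} we have $\bar B\bar A=q\mu^{-1}\lambda_CCS$ and $\bar C\bar B=q\mu^{-1}\lambda_ASA$. Writing $B=p_B-\bar B$, we get
\begin{align*}
CSB\bar A&=p_B(p_ACS-\lambda_B\bar B)-q\mu^{-1}\lambda_C\,CSCS,\\
\bar CBSA&=p_B(p_CSA-\lambda_B\bar B)-q\mu^{-1}\lambda_A\,SASA,\\
\bar CB\bar A&=p_B\bar C\bar A-q\mu^{-1}\Lambda S .
\end{align*}
The same two identities, together with $ABC=\mu^{-1}\Lambda\bar S$, give
\begin{align*}
CSBSA&=\frac{\mu}{qN_B}\,\bar B(p_A-A)B(p_C-C)\bar B\\
&=q^{-1}\mu\big(p_Ap_C\bar B-p_AC\bar B-p_C\bar BA\big)+q^{-1}\lambda_B\bar B\bar S\bar B\\
&=q^{-1}\lambda_B\bar B\bar S\bar B-q^{-1}\mu p_Ap_C\bar B+\lambda_Ap_ASA+\lambda_Cp_CCS .
\end{align*}
Adding these up and using $CSA=\lambda_B\bar B$, we find
\begin{align*}
\Xi={}&q^{-1}\lambda_B\bar B\bar S\bar B-q\kappa^{-1}\big(\lambda_CCSCS+\lambda_ASASA+\kb\Lambda S\big)\\
&+(\lambda_Cp_C+\kb p_Ap_B)CS+(\lambda_Ap_A+\kb p_Bp_C)SA\\
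&-(q^{-1}\mu p_Ap_C+\kb\lambda_Bp_B)\bar B+\kb^2p_Bp_C\bar A .
\end{align*}
Apply $\rho$, using \eqref{r0} and \eqref{eq:ASA}. The terms containing $\Delta$ add up to
$$
\Lambda\Delta(q\kb L-q^{-1}\kappa)=q^{-1}\Lambda\big(\mu(qL+1)^2-\gamma^2L\big).
$$
Collecting the other terms gives
\begin{multline}\label{G4}
\bc\bb\ba+q\lambda_C\bc^2L+q\lambda_AL\ba^2+q^{-1}\lambda_B\bb L^{-1}\bb\\
-\omega_C\bc L-\omega_AL\ba-q^{-1}\omega_B\bb+\omega_*L=q^{-1}\mu\Lambda(qL+1)^2,
\end{multline}
where
$$
\omega_*=q^{-1}\mu\gamma p_Ap_Bp_C+\mu(\lambda_Ap_A^2+\lambda_Bp_B^2+\lambda_Cp_C^2)+q^{-1}\Lambda\gamma^2=\mu\omega_\infty .
$$
For $(A,B,C)=(U_2,U_3,U_4)$, equation \eqref{G4} is $\mu$ times \eqref{Z4}. This completes the proof of Proposition \ref{pr:rel}. \qed

\section{Confluent Zhedanov algebras and spherical sub-algebras}\label{se:iso}

We now return to an arbitrary field $\Bbbk$ and arbitrary parameters.

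\subsection{Ordered monomials}

For $n=1$ the monomials \eqref{eq:mon} are those used by Terwilliger \cite{Ter}, and a similar basis appears in \cite{K1}.

\begin{prop}\label{pr:span}
The monomials \eqref{eq:mon} span $\cZ_n$.
\end{prop}

\begin{proof}
Give $x,y$ weight $1$ and $z$ weight $2$. Order the words in $x,y,z$ first by weight and then lexicographically, with $x<z<y$. This is a well-ordering compatible with concatenation. Filter $\cZ_n$ by assigning the word $\ell_1\cdots\ell_k$ to each product $h_0\ell_1h_1\cdots\ell_kh_k$ with $h_j\in H$. It is enough to prove the statement in the associated graded algebra, and we work there.

Relations \eqref{Z1} and \eqref{Z2} become
$$
yx=yT_1^{-1}x=0,\qquad yL^{-1}z=yT_1^{-1}z=0,\qquad zL^{-1}v_4=zT_1^{-1}v_4=0 ,
$$
where the relations containing $T_1$ are absent if $n=1$. All $v_i$ commute with $H'$. So Lemma \ref{lm:coset} with $k=1$ gives $yHx=yHz=zHx=0$. The algebra is therefore the product of the three sub-algebras $\langle H,x\rangle$, $\langle H,z\rangle$, $\langle H,y\rangle$, in this order.

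Relation \eqref{Z3} becomes $[T_1,xT_1^{-1}x]=0$. As in the affine Hecke algebra of $GL_n$, this implies the Bernstein relations: the $x_j$ commute with each other, and $T_j$ commutes with $x_j+x_{j+1}$, with $x_jx_{j+1}$, and with $x_i$ for $i\ne j,j+1$. So $\langle H,x\rangle$ is spanned by the $x^{\bi}T_w$. The same holds for $y$ and $z$.

It remains to remove the higher powers of the $z_j$. Since $\epsilon_3\ne0$, relation \eqref{Z4} becomes $zL^{-1}z=0$. Put $\pi_k=z_1\cdots z_k$. This element commutes with $H_{(k)}$ if $k<n$, and with $H$ if $k=n$. We have
$$\pi_kL^{-1}z=0,\qquad \pi_kd_kz=\pi_{k+1}T_k\cdots T_1\quad(k<n).$$
By Lemma \ref{lm:coset} it follows that $\pi_kHz\subset H\pi_{k+1}H$ for $k<n$, while $\pi_nHz=0$. Hence $\langle H,z\rangle=\sum_{k=0}^nH\pi_kH$. By the Bernstein relations, the span of the $z^{\bj}T_w$ with $\bj\in\{0,1\}^n$ is an $H$-bimodule. It contains every $\pi_k$, so it equals $\langle H,z\rangle$.
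\end{proof}

\subsection{Injectivity}

The idea is to pass to the most confluent member of the family, where $\iota$ becomes bijective onto an explicit module after a localisation.

\begin{prop}\label{pr:inj}
In the fine filtration, the image under $\iota$ of $x^{\bi}z^{\bj}y^{\bk}T_w$ has degree $|\bi|+3|\bj|+2|\bk|$. The leading terms of these images are linearly independent.
\end{prop}

\begin{proof}
By Lemma \ref{lm:PBW} and \eqref{eq:Mbasis}, the associated graded objects of $\cH_n$ and $M$ are the algebra $\cH_n$ and the module $M$ at the point
\begin{equation}\label{eq:zero}
\kappa=\kb=\beta=\nu=\epsilon=\sigma=\tau=0,
\end{equation}
with the same $q$ and $t$. The leading terms of the three elements of $\cH_n$ that define $\iota(x),\iota(y),\iota(z)$ are the corresponding elements at this point. So we may assume \eqref{eq:zero}, and we must prove that the images of the monomials are linearly independent.

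Now $\epsilon_1$, $\epsilon_2$ and all the $\omega$'s vanish. Thus $\cZ_n=\bigoplus_d\cZ^{(d)}$ is graded by $\deg x=\deg z=1$ and $\deg y=\deg H=0$. The algebra $\cP=\bigoplus_d\cP_d$ is graded as well. Put
$$\Pi=T_1\cdots T_{n-1},\qquad\varpi=T_nT_{n-1}\cdots T_0.$$
Left multiplication by $\iota(x)$, $\iota(y)$, $\iota(z)$ in $\cS_n$ is the action of $W_1+X_1L$, $\Pi\varpi$, $-\Pi\varpi X_1$ respectively.

\emph{Step 1: commuting $\varpi$ with $\cP$.} Let $s_0,\dots,s_n$ act on $\cP$ as follows: $s_0$ interchanges $X_1$ and $qW_1$, $s_n$ interchanges $X_n$ and $W_n$, and the other $s_j$ permute the indices. For $f\in\cP_d$ the defining relations give
$$
T_0f=s_0(f)T_0,\qquad T_nf=s_n(f)T_n,\qquad T_jf\in s_j(f)T_j+\cP_d\quad(0<j<n).
$$
Let $\phi=s_n\cdots s_0$, so that $\phi(X_1)=qX_n$. We claim that
\begin{equation}\label{eq:varpi}
\varpi f\xi=\phi(f)\varpi\xi\qquad(f\in\cP,\ \xi\in\cS_n).
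\end{equation}
Indeed, every other term produced by moving $f$ to the left contains a subword of $\varpi$ that retains $T_n$ but omits some $T_j$ with $0<j<n$. In such a subword, the letters of index greater than $j$ commute with those of index less than $j$. So it can be rewritten to end in $T_nh$ with $h\in H$, and $T_nh\in I$ kills $\xi$.

\emph{Step 2: degree zero.} If $s_j\lambda\ne\lambda$, then $w_{s_j\lambda}=s_jw_\lambda$. This element is longer than $w_\lambda$ exactly when the simple affine root
$$
2\lambda_1+1\quad(j=0),\qquad \lambda_{j+1}-\lambda_j\quad(0<j<n),\qquad -\lambda_n\quad(j=n)
$$
is positive. If $s_j\lambda=\lambda$, then $T_jM_\lambda\subset M_\lambda$. Since $T_1,\dots,T_{n-1}$ are invertible, $HM_\lambda$ is the sum of the $M_{\lambda'}$ over the permutations $\lambda'$ of $\lambda$. For $\lambda\in\mathbb Z^n_{\ge0}$, each of the $n+1$ letters of $\varpi$ increases the length. So $\varpi$ maps $M_\lambda$ bijectively onto $M_{(\lambda_2,\dots,\lambda_n,\lambda_1+1)}$.

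By induction on $k$, the part of $\cZ^{(0)}=\langle H,y\rangle$ of degree $k$ in $y$ maps onto the sum of the $M_\lambda$ with $\lambda\in\mathbb Z^n_{\ge0}$ and $|\lambda|=k$. The dimension of this sum equals the number of monomials $y^{\bk}T_w$ with $|\bk|=k$. So these monomials are independent, and
$$
\cZ^{(0)}\cong\iota(\cZ^{(0)})=\bigoplus_{\lambda\in\mathbb Z^n_{\ge0}}M_\lambda .
$$
Moreover $\varpi$ is injective on this space. By \eqref{Z3}, the $y_j$ satisfy the Bernstein relations in $\cZ^{(0)}$. Hence $\Sigma=\Bbbk[y_1,\dots,y_n]^{\mathfrak S_n}$ is a central polynomial subring, and $\cZ^{(0)}$ is free of finite rank over it.

\emph{Step 3: all degrees.} The algebra $\cS_n$ acts on $M$ from the right, commuting with $\cH_n$. By \eqref{eq:Mbasis}, $\cD_d=\cP_d\,\iota(\cZ^{(0)})$ is a free right $\cZ^{(0)}$-module of rank $\dim\cP_d$. It is stable under $H$. By \eqref{eq:varpi} and Step 2 it is also stable under $\varpi$, which acts on it injectively. It follows that $\mathcal N_d=\iota(\cZ^{(d)})$ is contained in $\cD_d$.

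Let a tilde denote extension of scalars from $\Sigma$ to its field of fractions. Each $\widetilde\cD_d$ is finite-dimensional, so $\varpi\widetilde\cD_d=\widetilde\cD_d$. We show by induction that $\widetilde{\mathcal N}_d=\widetilde\cD_d$, the case $d=0$ being clear. The space $\widetilde{\mathcal N}_{d+1}$ is $H$-stable and contains
$$
\Pi\varpi X_1\widetilde\cD_d=\Pi X_n\varpi\widetilde\cD_d=\Pi X_n\widetilde\cD_d .
$$
Since $X_j\in HX_nH$, it contains every $X_j\widetilde\cD_d$. It also contains $(W_1+X_1L)\widetilde\cD_d$, hence $W_1\widetilde\cD_d$, and hence every $W_j\widetilde\cD_d$. So it equals $\widetilde\cD_{d+1}$.

By Proposition \ref{pr:span}, the right $\cZ^{(0)}$-module $\mathcal N_d$ is generated by the $\iota(x^{\bi}z^{\bj})$ with $|\bi|+|\bj|=d$. Their number is the coefficient of $s^d$ in $(1+s)^n/(1-s)^n$, which is $\dim\cP_d$. They therefore define a map between two free $\Sigma$-modules of the same finite rank, and this map is onto over the field of fractions. Such a map is injective, which proves the proposition.
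\end{proof}

Propositions \ref{pr:span} and \ref{pr:inj} show that \eqref{eq:mon} is a basis and that $\iota$ is injective.

\subsection{Surjectivity for invertible $T_n$}

\begin{prop}\label{pr:mu}
If $\mu\ne0$, then $\iota$ is onto.
\end{prop}

\begin{proof}
Let $M_{\le d}$ denote the coarse filtration. Each $M_{\le d}$ is a finite-dimensional $K$-module. We first show that $\dim (M_{\le d})^I$ depends neither on the field nor on the parameters, as long as $\mu\ne0$.

Let $\check\cA$ be defined like $\cA$, with $(\beta,\nu)$ replaced by $(\sigma,\mu\epsilon)$. Lemma \ref{lm:braid} is an identity over $R$ for the element $U_1$. So $T_0\mapsto U_1$ defines a homomorphism $\check\cA\to\cH_n$ that is the identity on $K$. Let $\cA^{(j)}$ and $\check\cA^{(j)}$ be the $K$-bimodules spanned by the $T_w$ with $|w(0)|=j$. Since $W_1=\mu^{-1}SU_1$ and $X_1=\mu^{-1}\bar U_1\bar S$, multiplication defines a surjection of $K$-modules
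\begin{equation}\label{eq:decomp}
\bigoplus_{i+j\le d}\check\cA^{(i)}\otimes_K\cA^{(j)}\otimes_KH\longrightarrow M_{\le d}.
\end{equation}
The two sides have the same dimension by \eqref{eq:Mbasis}, so this map is an isomorphism.

Call a $K$-module \emph{standard} if it has the form $K\otimes_{K_J}{}^\psi H$. Here $K_J$ is a parabolic sub-algebra, $\psi:J\to\{1,\dots,n\}$ is an embedding of Coxeter graphs with $\psi(j)=n$ if and only if $j=n$, and $T_j$ acts on ${}^\psi H=K/I$ as $T_{\psi(j)}$. The module $H$ is standard. Apply \eqref{eq:mackey} first to $\cA$ or $\check\cA$ and then to $K$. This shows that tensoring a standard module with $\cA^{(j)}$ or $\check\cA^{(j)}$ gives a finite direct sum of standard modules, whose labels $(J,\psi)$ are determined by the Weyl group alone. By \eqref{eq:decomp}, $M_{\le d}$ is such a sum.

As $\mu\ne0$, the algebras $K$ and $K_J$ are symmetric, and induction from $K_J$ to $K$ is isomorphic to coinduction. Hence
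$$
(K\otimes_{K_J}{}^\psi H)^I=\operatorname{Hom}_K(H,K\otimes_{K_J}{}^\psi H)\cong\operatorname{Hom}_{K_J}(H,{}^\psi H).
$$
On both $H$ and ${}^\psi H$ the generator $T_n$, if it lies in $K_J$, acts as $\kappa$. The module $H$ is free over the Hecke algebra of the group $\mathfrak S_J=\langle s_j:j\in J,\ j\neq n\rangle$. So the last space has dimension $(n!)^2/|\mathfrak S_J|$. This proves the independence of the parameters.

We may therefore compute $\dim(M_{\le d})^I$ over $\mathbb Q$, at the point
$$q=t=\kappa=\epsilon=1,\qquad \kb=\nu=-1,\qquad\beta=\sigma=\tau=0.$$
There $\cH_n$ is the group algebra of $\mathbb Z^{2n}\rtimes\mathcal W$, and $M=\mathbb Q[\mathbb Z^{2n}]\otimes\mathbb Q[\mathfrak S_n]$ is filtered by the $\ell^1$-norm on $\mathbb Z^{2n}$. The subspace $M^I$ consists of the invariants of the sign changes. The set $\mathbb Z^2/\pm$ has $2d$ elements of norm $d\ge1$, so $M^I$ has Hilbert series
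$$
n!\left(\frac{1+s^2}{(1-s)^2}\right)^n .
$$
This is also the generating function of the monomials \eqref{eq:mon} counted by the weight $|\bi|+2|\bj|+|\bk|$. For arbitrary parameters, the images of the monomials of weight at most $d$ lie in $(M_{\le d})^I$ and are independent. When $\mu\ne0$ they are therefore a basis of it.
\end{proof}

\subsection{Surjectivity for singular $T_n$}

\begin{lm}\label{lm:u}
For all parameters, $uM\subset\iota(\cZ_n)$.
\end{lm}

\begin{proof}
Let $\mathfrak p$ be the kernel of $R\to\Bbbk$, and let $\xi$ be a basis element of $M$ over $R$. Then $Iu\xi=0$. By Proposition \ref{pr:mu} over $\mathbb F$, the element $u\xi$ is an $\mathbb F$-linear combination of the images of finitely many monomials \eqref{eq:mon}. These images remain independent over $\Bbbk$, so the matrix of their coordinates has a maximal minor outside $\mathfrak p$. By Cramer's rule the coefficients of the combination lie in $R_{\mathfrak p}$. Hence the identity can be specialised to $\Bbbk$.
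\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
Let $\mu=0$ and $(\kappa,\kb,\sigma)\ne(0,0,0)$. We claim that $m=ufm$ for some $f\in\cH_n$. If exactly one of $\kappa,\kb$ vanishes, this follows from Lemma \ref{lm:E}. If both vanish, then $\bar S_jm=0$, so $S_jX_jm=\sigma m$ by \eqref{eq:SX}. Since $S_j$ commutes with $X_i$ for $i<j$, we get
$$uX_1\cdots X_nm=S_1\cdots S_nX_1\cdots X_nm=\sigma^nm.$$
As $\sigma\ne0$, the claim follows.

Every $\xi\in\cS_n$ is the image of $m$ under an endomorphism of $M$. Hence $\xi=uf\xi\in uM$, and $\iota$ is onto by Lemma \ref{lm:u}.

Finally let $\kappa=\kb=\sigma=0$. Then $T_n\cP=\cP T_n$ and $H\cP=\cP H$, so $\cP Hm\subset\cS_n$. Thus the part of $\cS_n$ of fine degree at most $1$ has dimension at least $(2n+1)\,n!$. By Proposition \ref{pr:inj}, the corresponding part of $\iota(\cZ_n)$ has dimension $(n+1)\,n!$. So $\iota$ is not onto.
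\end{proof}

\begin{proof}[Proof of Corollary \ref{co:sph}]
The algebra $K$ is free over $\Bbbk[T_n]$ and $(T_n-\kappa)e=0$, so $e=(T_n-\kb)h$ for some $h\in K$. Then $e=e^2=(\kappa-\kb)eh$, so $\kappa\ne\kb$. By Theorem \ref{th:main}, $\cZ_n\cong\operatorname{End}(M)^{\rm op}$. The $K$-modules $H\bar e$ and $Ke$ afford the same one-dimensional character. Hence the direct summand $M\bar e=\cH_n\otimes_KH\bar e$ of $M$ is isomorphic to $\cH_ne$. Taking endomorphisms gives the result.
\end{proof}

\begin{remark}
For $t=1$ we have $L=1$, and \eqref{Z2}, \eqref{Z3} say that generators with different indices $j$ commute. So $\cZ_n=\cZ_1^{\otimes n}\rtimes\mathfrak S_n$. For $q=1$ the algebra $\cZ_1$ is the ring of functions on a cubic surface, which in each row of Table \ref{tab} is the corresponding Painlev\'e monodromy manifold; see \cite[Appendix A]{M} and Theorem \ref{th:PI}. Thus, over $\mathbb C$, the algebras $e\cH_ne$ form a flat deformation of the $n$-th symmetric power of that surface.

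For $n\ge2$ we describe $e\cH_ne$ as a corner of a finitely presented algebra, and we do not give a presentation of the corner itself. We also do not prove a confluent analogue of the theorem of \cite{CR}, which would identify $e\cH_ne$ at $q=1$, $t\ne1$ with the functions on a wild character variety.
\end{remark}

\section{Rank one and the Painlev\'e cubics}\label{se:one}

In this section $n=1$ and $\Bbbk=\mathbb C$. We write $X=X_1$, $W=W_1$ and $S=T_1$.

\subsection{The confluent Zhedanov algebras of rank one}

The relations of $\cZ_1$ are
\begin{equation}\label{eq:one}
\begin{gathered}
qyx-xy+(q^2-1)\epsilon_3z=(q-1)\omega_3,\\
qzy-yz+(q^2-1)\epsilon_1x=(q-1)\omega_1,\\
qxz-zx+(q^2-1)\epsilon_2y=(q-1)\omega_2,
\end{gathered}
\end{equation}
together with $\Omega=(q+1)^2\epsilon_1\epsilon_2\epsilon_3-\omega_\infty$, where
$$
\Omega=xzy+q\epsilon_1x^2+q\epsilon_2y^2+q^{-1}\epsilon_3z^2-\omega_1x-\omega_2y-q^{-1}\omega_3z .
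$$
Up to normalisation, this is the form of the quantum cubics in \cite{CMR}.

Zhedanov's algebra \cite{Zhe} has generators $K_0,K_1,K_2$ and relations
$$
[K_0,K_1]_q=K_2,\quad [K_1,K_2]_q=BK_1+C_0K_0+D_0,\quad [K_2,K_0]_q=BK_0+C_1K_1+D_1,
$$
where $[h,h']_q=q^{1/2}hh'-q^{-1/2}h'h$. Its Casimir element is
\begin{multline*}
\cC=q^{-1/2}(1-q^2)K_0K_1K_2+qK_2^2+B(K_0K_1+K_1K_0)\\
+qC_0K_0^2+q^{-1}C_1K_1^2+(1+q)D_0K_0+(1+q^{-1})D_1K_1 .
\end{multline*}
Suppose that $\delta=q-q^{-1}\neq0$. The invertible substitution
$$K_0=y,\qquad K_1=x,\qquad K_2=q^{-1/2}\big((q-1)\omega_3-\delta z\big)$$
turns \eqref{eq:one} into Zhedanov's relations with
\begin{equation}\label{eq:BCD}
\begin{gathered}
B=q^{-1}(q-1)^2\omega_3,\qquad C_0=\delta^2\epsilon_2,\qquad C_1=\delta^2\epsilon_1,\\
(1+q)D_0=-\delta^2\omega_2,\qquad(1+q)D_1=-\delta^2\omega_1 .
\end{gathered}
\end{equation}
Using \eqref{eq:one} to eliminate $xy$, we find
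$$
\cC=\delta^2\big(yxz+q^{-1}\epsilon_1x^2+q\epsilon_2y^2+z^2-q^{-1}\omega_1x-\omega_2y-\omega_3z\big)+q^{-1}(q-1)^2\omega_3^2 .
$$
Moving $y$ to the right in $yxz$ shows that the bracket equals $\Omega$. Theorem \ref{th:main} therefore gives the following form of \eqref{eq:M}.

\begin{cor}\label{co:one}
Let $q^2\ne1$. In every row of Table \ref{tab}, and for all values of the parameters in it, $\cS_1$ is isomorphic to the quotient of Zhedanov's algebra with constants \eqref{eq:BCD} by the relation
$$
\cC=\delta^2\big((q+1)^2\epsilon_1\epsilon_2\epsilon_3-\omega_\infty\big)+q^{-1}(q-1)^2\omega_3^2 .
$$
\end{cor}

For $q=\pm1$, the presentation of $\cS_1$ by \eqref{eq:one} and the cubic relation remains valid.

\subsection{The algebra $\cH_I$ and the PI monodromy manifold}

The algebra $\cH_I$ of \cite{M} has generators $V_0,V_1,\check V_0,\check V_1$ and relations
\begin{gather*}
V_0^2=-V_0,\qquad V_1^2=0,\qquad \check V_0^2=-\check V_0,\qquad\check V_1^2=-\check V_1,\\
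q^{1/2}\check V_1V_1V_0=\check V_0+1,\qquad V_0\check V_0=0 .
\end{gather*}
Its symmetriser is $e=1+\check V_1$. The algebra $\cZ_I$ is Zhedanov's algebra with $C_0=C_1=D_0=D_1=0$ and a particular $B\ne0$. The algebra $\cZ_{II}$ has $C_0=C_1=D_1=0$ and $BD_0\ne0$. The algebra $\cQ_I$ has generators $x,z,w$ and relations
\begin{equation}\label{eq:QI}
qwx-xw=1-q,\quad wz=qzw,\quad qxz-zx=q-1,\quad xzw=w-q^{-1}z-1 .
\end{equation}
These are the relations of \cite[\S4.7]{M}, with $\hat X_1=q^{-1/2}z$, $\hat X_2=-qx$ and $\hat X_3=-q^{-1}w$.

\begin{proof}[Proof of Theorem \ref{th:PI}(a)]
The relation $\check V_0^2=-\check V_0$ follows from the last two. Eliminating $\check V_0$, we present $\cH_I$ by the rewriting rules
$$
V_0^2\to-V_0,\qquad V_1^2\to0,\qquad e^2\to e,\qquad V_0eV_1V_0\to V_0V_1V_0+q^{-1/2}V_0 .
$$
The overlaps $V_0^3$, $V_1^3$ and $e^3$ resolve trivially. Both reductions of $V_0^2eV_1V_0$, and both reductions of $V_0eV_1V_0^2$, give $-V_0V_1V_0-q^{-1/2}V_0$. Both reductions of $V_0eV_1V_0eV_1V_0$ give $V_0(V_1V_0+q^{-1/2})^2$. By the diamond lemma \cite{Ber}, the irreducible words form a basis.

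All words $eV_{i_1}eV_{i_2}\cdots eV_{i_r}e$ with $i_j\in\{0,1\}$ are irreducible. So $eV_0e$ and $eV_1e$ generate a free algebra. On the other hand, $\cZ_I$ is spanned by the ordered monomials in $K_0,K_1,K_2$ and has polynomial growth. No quotient of it can contain a free algebra on two generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:PI}(b)]
In $\cH_{I'}$ we have $\bar S=-1-S$, $S\bar S=T_0^2=XW=0$ and $\sigma=\tau=1$. Multiplying \eqref{eq:Tn} and \eqref{eq:T0} by generators gives
$$
XSX=X,\quad SXS=S,\quad W\bar SW=W,\quad \bar SW\bar S=\bar S,\quad XT_0X=-X .
$$
These identities show that
$$
V_0\mapsto-XS,\qquad V_1\mapsto q^{-1/2}T_0,\qquad\check V_0\mapsto\bar S,\qquad\check V_1\mapsto-SX
$$
respects the relations of $\cH_I$. The map is onto, since $V_0\check V_1\mapsto-X$ and $(1+\check V_1)(1+V_0)\mapsto-W$. The image of $e$ is $W\bar S$, which generates the same left ideal as $E=-\bar S$. Hence $e\cH_{I'}e\cong E\cH_{I'}E\cong\cZ_1$, by Theorem \ref{th:main}.

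Here $\epsilon_1=\epsilon_2=0$ and $(\omega_1,\omega_2,\omega_3,\omega_\infty)=(0,1,-1,0)$. Put $w=xy+q^{-1}z+1$. The relations of $\cZ_1$ can then be written as
\begin{equation}\label{eq:ZI}
w=q(yx+z+1),\qquad yz=qzy,\qquad qxz-zx=q-1,\qquad wz=qy .
\end{equation}
They imply
$$zw=(qxz-q+1)y+q^{-1}z^2+z=wz-(q-1)y=y$$
and $xw-qwx=qxz-zx=q-1$. So $x,z,w$ satisfy \eqref{eq:QI}.

Conversely, assume \eqref{eq:QI} and put $y=zw$. Then $xy=w-q^{-1}z-1$. Reordering gives $yx=zwx=q^{-1}w-z-1$, and the other relations in \eqref{eq:ZI} are immediate. The two substitutions are mutually inverse, so $\cZ_1\cong\cQ_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:PI}(c)]
The second assertion follows from (b) and Corollary \ref{co:one}. For the first, note that $\cQ_I$ has no one-dimensional representation: in such a representation $xz=1$, $wx=-1$ and $zw=0$. We claim also that every unit of $\cQ_I$ is a scalar.

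Map $\cQ_I$ to the quantum torus generated by $z^{\pm1},w^{\pm1}$ with $wz=qzw$, by
$$x\mapsto z^{-1}-w^{-1}-w^{-1}z^{-1}.$$
The monomials $x^iz^jw^k$ with $ijk=0$ span $\cQ_I$. The terms of lowest total degree of their images are non-zero multiples of $z^{j-i}w^{k-i}$, and these are pairwise distinct. So the map is injective, and a unit of $\cQ_I$ is a multiple of some $z^jw^k$.

Consider the elements $\sum_jf_j(w)z^j$ with $f_j(1)=0$ for all $j<0$. They include $1$ and are stable under right multiplication by $z$, $w$ and $x=(1-w^{-1})z^{-1}-w^{-1}$. So they include all of $\cQ_I$. Similarly, the elements $\sum_kw^kg_k(z)$ with $g_k(-1)=0$ for all $k<0$ are stable under left multiplication by the generators, and they include $\cQ_I$. Hence $z^jw^k\in\cQ_I$ only if $j,k\ge0$. Applying this to a unit and to its inverse proves the claim.

By \eqref{eq:BCD}, the algebra $\cZ_I/\langle\cC=\cC_0\rangle$ has relations
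\begin{gather*}
qyx-xy+\delta z=(q-1)\omega_3,\qquad yz=qzy,\qquad zx=qxz,\\
(xy+q^{-1}z-\omega_3)z=c_0,
\end{gather*}
for some constant $c_0$. If $c_0=0$, it has the one-dimensional representation $x=1$, $y=\omega_3$, $z=0$. If $c_0\ne0$, then $z$ is a unit, because it commutes with $xy$. In that case either $z$ is not a scalar, or $x=y=0$ and the algebra is finite-dimensional. In none of these cases is the algebra isomorphic to $\cQ_I$.
\end{proof}

\appendix

\section{The confluent Cherednik algebras of rank one}\label{app}

With the parameters of Table \ref{tab}, the relations of \cite[Definition 1.1]{M} are $XW=WX=\epsilon$, the two quadratic relations, and
$$
T_1X+W\bar T_1=\sigma,\qquad qT_0W+X\bar T_0=\tau .
$$
In some cases one of these is written there as a quadratic relation for the invertible element $T_1X$ or $T_0W$. Definition \ref{df:H} contains two more relations. The next lemma shows that they are redundant in the first seven rows of the table.

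\begin{lm}
Suppose that $XW=WX=\epsilon$, $T+\bar T=p$, $T\bar T=N$ and $TX+W\bar T=s$, where $\epsilon,p,N,s$ are scalars. If one of $\epsilon$, $N$, $ps$ is non-zero, then $XT+\bar TW=s$.
\end{lm}

\begin{proof}
Put $D=XT+\bar TW-s$ and $D'=TX+W\bar T-s=0$. Then $\epsilon D=XD'W=0$ and $ND=\bar TD'T=0$. Also $TD=D'T=0$, $WD=D'W=0$ and $D\bar T=\bar TD'=0$. Therefore $D^2=-sD$ and $pD^2=D(T+\bar T)D=0$. So $psD=0$.
\end{proof}

We apply the lemma to $(T_1,X,W)$ and to $(T_0,qW,X)$. For the types $IV$ and $II$ we have $\mu\ne0$ and $\beta\tau\ne0$. For the other five types $\epsilon=1$.

For the types $V$, $IV$ and $II$, the constants \eqref{eq:BCD} are those of \cite[Table 1]{M}. For the three types $III$ they agree with them after $K_0$ is rescaled by $\sqrt q$.

\end{document}
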